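# Majorizing-Measure Bounds for Prediction with Expert Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study external regret in sequential prediction games with payoffs of arbitrary sign. For independent Gaussian payoffs, the regret is determined by the whole covariance structure of the actions, through the majorizing-measure integral of Fernique and Talagrand. The second-order bounds known for adversarial payoffs keep only one variance and multiply it by one entropy. We show that the integral itself, computed from a fixed prior and the variances of the observed payoff differences, bounds the regret on every individual sequence. Our forecaster is explicit and runs in polynomial time. It is told nothing about the correlations, the range or the horizon, and it is invariant under translations and rescalings. A lower bound shows that its leading term is optimal, up to an absolute constant, for every profile of distances between the actions. We also obtain a localized oracle inequality and a chaining bound for infinite classes of experts.

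## 1. Introduction

A forecaster who repeatedly chooses among $N$ actions can keep its regret to the best action of order $\sqrt{n\ln N}$ after $n$ rounds, however the bounded payoffs are generated. Much of the later theory asks how far this guarantee can be improved on the sequence that actually occurs. Cesa-Bianchi, Mansour and Stoltz (2007) proposed a benchmark: the adversarial regret should depend on the variances of the payoffs in the way it would for an independent stochastic process. Their second-order bounds were a first step, and a long line of work has refined them.

The benchmark is stronger than these refinements. Suppose the payoff vectors are independent and Gaussian, and all actions have the same mean. Then every forecaster has expected regret equal to the expected maximum of a Gaussian vector. A bound of the form $\sqrt{V\ln N}$, with $V$ a cumulative variance, is the union bound for this maximum. It ignores correlations, and can be too large by a factor of order $\sqrt{\ln N}$. The correct order was found by Fernique (1975) and Talagrand (1987). It is an integral, over all scales, of the square root of a local entropy.

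In this paper we prove that the same integral controls the regret against an adversary. Let $\rho_n(i,j)^2$ be $n$ times the empirical variance of the payoff difference between actions $i$ and $j$, and let $B_n(i,r)$ be the ball of radius $r$ for this distance. Given any prior $\mu$, our forecaster has a cumulative reward $\widehat X_n$ that satisfies, for all sequences, all $n$ and all actions $i$,

$$
\widehat X_n\ \ge\ X_{i,n}-400\int_0^\infty\sqrt{\ln\frac1{\mu(B_n(i,r))}}\,\mathrm dr-50E\ln\frac{e}{\mu\{i\}} .\tag{1}
$$

Here $X_{i,n}$ is the cumulative payoff of $i$, and $E$ is the largest range of the payoffs within one round. Bound (1) differs from the Gaussian rate in two respects: the prior is chosen before the game, and there is a remainder term. We show that neither difference can be removed.

The difficulty is that $\rho_n$ is known only when the game is over. The chaining forecasters in the literature build a hierarchy of covers from a metric given in advance. Ours builds no hierarchy. It selects an action by a short random walk, whose steps are drawn by exponential weights with doubling learning rates and are penalized by the variances observed so far.

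## 2. An overview of our results

The actions form a probability space $(\mathcal A,\mu)$ with measurable singletons. The reader may think of $N$ actions and the uniform prior. We write $\nu[f]=\int f\,\mathrm d\nu$ and $\operatorname{rg}(f)=\sup f-\inf f$. The letter $C$ denotes absolute constants.

At round $t$ the forecaster chooses a distribution $p_t$ on $\mathcal A$. A bounded measurable payoff function $x_t=(x_{i,t})_{i\in\mathcal A}$ is then revealed, and the forecaster earns $\widehat x_t=p_t[x_t]$. We let $X_n=x_1+\dots+x_n$, $\widehat X_n=\widehat x_1+\dots+\widehat x_n$ and $E=\max_{t\le n}\operatorname{rg}(x_t)$. Our second-order quantity is the pseudo-metric

$$
\rho_n(i,j)^2=\sum_{t=1}^n\Big(x_{i,t}-x_{j,t}-\frac{X_{i,n}-X_{j,n}}n\Big)^2 .
$$

With $B_n(i,r)=\{j:\rho_n(i,j)\le r\}$, we set

$$
h_i(r)=\ln\frac1{\mu(B_n(i,r))},\qquad
\sigma_i^2=\mu[\rho_n(i,\cdot)^2],\qquad
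\Gamma_i=\int_0^\infty\sqrt{h_i(r)}\,\mathrm dr .
$$

### 2.1. Bounds with a single variance

Cesa-Bianchi et al. (2007) obtained leading terms $\sqrt{V\ln N}$, where $V$ is either a sum of squared payoffs of the leading action or the variance of the payoffs under $p_t$, summed over time. Hazan and Kale (2010) and Steinhardt and Liang (2014) replaced squares by variances over time. Gaillard, Stoltz and van Erven (2014) used excess payoffs. Chen, Luo and Wei (2021) obtained each action's own variance, for all actions at once, at a logarithmic cost.

Quantile bounds (Chaudhuri, Freund and Hsu, 2009) replace $\ln N$ by a relative entropy. They were combined with variances by Koolen and van Erven (2015), and more recently by Freund et al. (2026) and Luo (2026). In all these results the leading term involves one variance and one entropy.

### 2.2. Bounds that use similarities between actions

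Chaining forecasters for a metric known in advance were given by Cesa-Bianchi and Lugosi (1999), Gaillard and Gerchinovitz (2015) and Cesa-Bianchi et al. (2017).

For unknown structure there are bounds for clustered actions (Gofer et al., 2013) and for payoffs of low rank (Hazan et al., 2016). The bound of Cohen and Mannor (2017) is polynomial in an empirical covering number. Foster, Rakhlin and Sridharan (2017) bound the regret by the empirical Rademacher complexity times logarithmic factors in $N$. By Remark 1 below, a bound of that form must lose a factor $\sqrt{\ln N}$, which is as much as the union bound can lose.

The closest work is that of Block, Dagan and Rakhlin (2021). They bound the sequential Rademacher complexity by the supremum of a majorizing-measure integral over all paths and all comparators. This gives a worst-case regret bound through minimax duality. It does not give a forecaster, or a bound that adapts to the realized sequence and comparator. Integrals that depend on the comparator are known outside online learning; see Audibert and Bousquet (2007) and Xu (2026).

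### 2.3. Bounds that use all the variances

Theorem 1 proves (1), in a form that also covers mixtures of actions and infinite action sets. Theorem 2 gives the matching lower bound. Theorem 3 cuts the integral at the comparator's own standard deviation. Theorem 4 treats the case where the experts' advice is seen before each round, and makes the remainder arbitrarily small.

Two examples show the gain.

* Suppose $N$ actions form two hidden groups of equal size. Distances within a group are at most $\sqrt{n/\ln N}$, and distances between the groups are of order $\sqrt n$. Then $\Gamma_i=O(\sqrt n)$, while the union bound is of order $\sqrt{n\ln N}$.
* Suppose payoffs lie in $[0,1]$ and, for all $r>0$, the set $\{j:\sum_t(x_{j,t}-x_{i,t})^2\le r^2\}$ has prior mass at least $e^{-\sqrt n/r}$. Theorem 1, applied to the prior conditioned on this set with $r=1$, gives regret $O(\sqrt n)$ to action $i$. From the same information a quantile bound gives only $\min_r\{(n^{3/2}/r)^{1/2}+r\sqrt n\}$, which is of order $n^{2/3}$.

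Several ingredients are borrowed. Averaging over pairs of points goes back to Garsia, Rodemich and Rumsey (1970). Multilevel Gibbs distributions on a given hierarchy appear in Asadi and Abbe (2020) and Martin et al. (2022). We also use the optimistic updates of Rakhlin and Sridharan (2013), the clipping device of Cutkosky (2019), and the inequality behind the `prod` forecaster (Cesa-Bianchi et al., 2007, Lemma 1):

$$
e^{z-z^2}\le 1+z\qquad\text{for } z\ge-1/2. \tag{2}
$$

## 3. A new forecaster

Fix a scale $M>0$ and a number of levels $L\ge0$, and let

$$
\eta_k=\frac{2^{-k}}{2M},\qquad P(j,\cdot)=\tfrac12\delta_j+\tfrac12\mu .
$$

Let $X$ be a function on $\mathcal A$, and let $D\ge0$ be a function on pairs that vanishes on the diagonal. Both are bounded and measurable. Define $U_0=X$ and, for $k\ge1$,

$$
U_k(j)=\frac1{\eta_k}\ln\int\exp\big(\eta_kU_{k-1}(l)-2\eta_k^2D(j,l)\big)\,P(j,\mathrm dl).\tag{3}
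$$

Our potential is

$$
\Phi_{M,L}(X,D)=\frac1{\eta_{L+1}}\ln\mu\big[e^{\eta_{L+1}U_L}\big].
$$

Let $T_k(j,\mathrm dl)$ be the Markov kernel obtained by normalizing the measure integrated in (3). Let $q$ be the distribution proportional to $e^{\eta_{L+1}U_L}\mu$. We set

$$
p_{M,L}(X,D)=q\,T_LT_{L-1}\cdots T_1 .
$$

This is the law of the endpoint of a walk that starts from $q$ and makes $L$ steps. Each step is greedier and more local than the previous one. With $N$ actions the distribution is computed in $O(N^2L)$ operations. We drop the subscripts $M,L$ when they are fixed.

### 3.1. Known bound on the payoff ranges

The following lemma is the core of the paper. It needs no relation between the matrices $D$ at different times other than the addition of squares.

**Lemma 1.** *Let $p=p(X,D)$ and let $y$ be a bounded measurable function. Then*

$$
\Phi(X+y,D)\ge\Phi(X,D)+p[y].\tag{4}
$$

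*If $\operatorname{rg}(y)\le M$ and $D'(j,l)=D(j,l)+(y_l-y_j)^2$, then*

$$
\Phi(X+y,D')\le\Phi(X,D)+p[y]+\eta_{L+1}M^2/8.\tag{5}
$$

*Proof.* Let $\bar y_0=y$ and $\bar y_k(j)=\int\bar y_{k-1}(l)\,T_k(j,\mathrm dl)$, so that $p[y]=q[\bar y_L]$.

First let $U_k'$ be built from $(X+y,D)$. Then

$$
e^{\eta_k(U'_k-U_k)(j)}=\int e^{\eta_k(U'_{k-1}-U_{k-1})(l)}\,T_k(j,\mathrm dl).
$$

Jensen's inequality and induction give $U'_k\ge U_k+\bar y_k$. One more application of Jensen's inequality, under $q$, gives (4).

Now let $U_k'$ be built from $(X+y,D')$, and put $A_k=U'_k-U_k-y$. We show by induction that

$$
e^{\eta_kA_k(j)}\le1+\eta_k\big(\bar y_k(j)-y_j\big)\qquad\text{for all } j.\tag{6}
$$

For $k=0$ both sides equal $1$. For $k\ge1$, the definition (3) gives

$$
e^{\eta_kA_k(j)}=\int u\,v\;T_k(j,\mathrm dl),\qquad
u=e^{\eta_kA_{k-1}(l)},\qquad
v=e^{\eta_k(y_l-y_j)-2\eta_k^2(y_l-y_j)^2}.
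$$

Since $\eta_{k-1}=2\eta_k$, the induction hypothesis reads $u^2\le1+2\eta_k(\bar y_{k-1}(l)-y_l)$. Moreover $v^2=e^{z-z^2}$ with $z=2\eta_k(y_l-y_j)$, and $|z|\le1/2$. So (2) gives $v^2\le1+2\eta_k(y_l-y_j)$. Therefore

$$
uv\le\frac{u^2+v^2}2\le1+\eta_k\big(\bar y_{k-1}(l)-y_j\big).
$$

Integrating over $l$ proves (6).

Taking logarithms in (6) yields $U'_L\le U_L+\bar y_L$. The potential thus increases by at most $\eta_{L+1}^{-1}\ln q[e^{\eta_{L+1}\bar y_L}]$. As $\operatorname{rg}(\bar y_L)\le M$, Hoeffding's lemma gives (5). ∎

We next bound the potential from below. Let $d$ be a bounded measurable pseudo-metric. Fix an action $i$ and a distribution $\pi$ with finite relative entropy, and put

$$
\kappa=1+\mathrm{KL}(\pi\|\mu),\qquad
\varepsilon^2=\pi[d(i,\cdot)^2],\qquad
\sigma^2=\mu[d(i,\cdot)^2].
$$

With $h(r)=-\ln\mu\{j:d(i,j)\le r\}$, define

$$
g(r)=\begin{cases}\kappa,&r<\varepsilon,\\ \min\{\kappa,\,1+h(r)\},&r\ge\varepsilon,\end{cases}
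\qquad J(s)=\int_0^s\sqrt{g(r)}\,\mathrm dr .
$$

The function $g$ is nonincreasing, right-continuous and at least $1$. Our complexity term is

$$
\mathcal J_d(i,\pi)=J\big(\max\{\sigma,\varepsilon\}\big).
$$

Multiplying $d$ by a positive constant multiplies $\mathcal J_d$ by the same constant. We also use the auxiliary quantities

$$
\phi_k=\sup_\nu\Big\{\nu[U_{k-1}]-4\eta_k\,\nu[d(i,\cdot)^2]-\frac{1+\mathrm{KL}(\nu\|\mu)}{\eta_k}\Big\},
$$

where $\nu$ ranges over the distributions on $\mathcal A$.

**Lemma 2.** *Assume $D\le d^2$.*

*(a) Let $s\ge\varepsilon$ and $\lambda\ge g(s)$. There is a level $b\ge1$ with $\eta_bs\le2\sqrt\lambda$ and*

$$
\phi_b\ge\pi[X]-60J(s)-8M\kappa .
$$

*If $\varepsilon=0$, then in addition $b=1$ or $\eta_bs>\sqrt\lambda$.*

*(b) For every $L\ge0$ we have $\Phi_{M,L+1}\le\Phi_{M,L}$ and*

$$
\Phi_{M,L}(X,D)\ge\pi[X]-136\,\mathcal J_d(i,\pi)-8M\kappa .
$$

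*Proof.* Keeping only the part $\delta_j/2$ of $P$ in (3) gives

$$
U_k\ge U_{k-1}-(\ln2)/\eta_k.\tag{7}
$$

Next keep only the part $\mu/2$. Use the variational inequality $\ln\mu[e^f]\ge\nu[f]-\mathrm{KL}(\nu\|\mu)$ and the bound $D(j,l)\le2d(i,j)^2+2d(i,l)^2$. This gives

$$
U_k(j)\ge\phi_k-4\eta_k\,d(i,j)^2.\tag{8}
$$

Substituting (8) at level $k-1$ into the definition of $\phi_k$, we get, for $k\ge2$ and every $\nu$,

$$
\phi_k\ge\phi_{k-1}-12\eta_k\,\nu[d(i,\cdot)^2]-\frac{1+\mathrm{KL}(\nu\|\mu)}{\eta_k}.\tag{9}
$$

(a) Let $a$ be the smallest $k\ge1$ with $\eta_k\varepsilon\le\sqrt\kappa$. Then $1/\eta_a\le\max\{4M,\,2\varepsilon/\sqrt\kappa\}$. By (7), $U_{a-1}\ge X-1/\eta_a$. Choosing $\nu=\pi$ in $\phi_a$ gives

$$
\phi_a\ge\pi[X]-4\eta_a\varepsilon^2-\frac{2\kappa}{\eta_a}\ge\pi[X]-8\varepsilon\sqrt\kappa-8M\kappa .
$$

Note that $\varepsilon\sqrt\kappa=J(\varepsilon)\le J(s)$.

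Let $b$ be the smallest $k\ge a$ with $\eta_ks\le2\sqrt\lambda$. For $a<k\le b$, minimality gives $\eta_ks>\sqrt\lambda$. This proves the last claim of (a), because $a=1$ when $\varepsilon=0$. For these $k$, let

$$
r_k=\inf\{r>0:\ g(r)\le\eta_k^2r^2\}.
$$

We have $r_k\le s$ because $g(s)\le\lambda$, and $r_k\ge\varepsilon$ because $\eta_k\varepsilon\le\sqrt\kappa$. Right-continuity gives $g(r_k)\le\eta_k^2r_k^2$.

Take for $\nu$ either $\pi$ or the prior conditioned on the ball of radius $r_k$ around $i$, whichever has the smaller relative entropy. Then $\nu[d(i,\cdot)^2]\le r_k^2$ and $1+\mathrm{KL}(\nu\|\mu)=g(r_k)$. By (9),

$$
\phi_k\ge\phi_{k-1}-13\eta_kr_k^2 .
$$

If $0<r<r_k$, then $\eta_k<\sqrt{g(r)}/r$. Summing a geometric series,

$$
\sum_{k=a+1}^b\eta_kr_k^2=\int_0^s2r\sum_{a<k\le b:\ r_k>r}\eta_k\,\mathrm dr\le4J(s).
$$

Hence $\phi_b\ge\phi_a-52J(s)$, which proves (a).

(b) The quantity $\eta^{-1}\ln\mu[e^{\eta f}]$ is nondecreasing in $\eta$. Using also $D\ge0$ and $\mu P=\mu$,

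$$
\Phi_{M,L+1}\le\frac1{\eta_{L+1}}\ln\mu\big[e^{\eta_{L+1}U_{L+1}}\big]\le\frac1{\eta_{L+1}}\ln\mu\big[e^{\eta_{L+1}U_L}\big]=\Phi_{M,L}.
$$

So it suffices to prove the lower bound for large $L$.

Let $s=2\max\{\sigma,\varepsilon\}$. Markov's inequality gives $g(s)\le1+\ln(4/3)$, so (a) applies with $\lambda=4$. We have $\iint D\,\mathrm d\mu\,\mathrm d\mu\le4\sigma^2$. Jensen's inequality in (3) therefore gives $\mu[U_k]\ge\mu[U_{k-1}]-4\eta_k\sigma^2$. For $L\ge b$, combining this with (8),

$$
\Phi_{M,L}\ge\mu[U_L]\ge\mu[U_b]-4\eta_b\sigma^2\ge\phi_b-8\eta_b\sigma^2 .
$$

Finally $8\eta_b\sigma^2\le2\eta_bs^2\le8s\le8J(s)$, and $68J(s)\le136J(s/2)$ since $g$ is nonincreasing. ∎

### 3.2. Unknown ranges, means and horizon

We now define the parameterless forecaster `walk`. Let $m_1=0$ and $m_t=X_{t-1}/(t-1)$ for $t\ge2$. Let

$$
E_t=\max_{s\le t}\operatorname{rg}(x_s-m_s),
$$

and let $\tau$ be the first round with $E_\tau>0$. For $t\ge\tau$, let $M_t$ be the smallest number of the form $2^kE_\tau$, with $k\ge0$ an integer, that is at least $E_t$. For $t>\tau$ put

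$$
y_t=\frac{E_{t-1}}{E_t}(x_t-m_t),\qquad
Y_t=\sum_{s=\tau+1}^t(m_s+y_s),\qquad
D_t(j,l)=\sum_{s=\tau+1}^t(y_{l,s}-y_{j,s})^2,
$$

with $Y_\tau=0$ and $D_\tau=0$. The forecaster plays $\mu$ up to and including round $\tau$. Afterwards it plays

$$
p_t=p_{M_{t-1},L_t}(Y_{t-1}+m_t,\,D_{t-1}),\qquad L_t=\lceil2\log_2t\rceil .
$$

Its predictions do not change if each $x_t$ is replaced by $\alpha x_t+c_t$, for any $\alpha>0$ and any real numbers $c_t$. With $N$ actions, round $t$ takes time $O(N^2\log t)$.

**Theorem 1.** *For every payoff sequence, every $n\ge1$, every action $i$ and every distribution $\pi$ with $\mathrm{KL}(\pi\|\mu)<\infty$, the forecaster `walk` satisfies*

$$
\widehat X_n\ge\pi[X_n]-200\,\mathcal J_{\rho_n}(i,\pi)-50E\big(1+\mathrm{KL}(\pi\|\mu)\big).
$$

*Proof.* Before round $\tau$ all payoff functions are constant, so there is no regret. Round $\tau$ contributes at most $E_\tau\le2E$. We may thus assume $n>\tau$. For $t>\tau$, the function $x_t-m_t-y_t$ has range at most $E_t-E_{t-1}$. Hence

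$$
\pi[X_n]-\widehat X_n\le E_n+\pi[Y_n]-\sum_{t=\tau+1}^np_t[m_t+y_t].\tag{10}
$$

We have $\operatorname{rg}(y_t)\le M_{t-1}$. At the point $Y_{t-1}+m_t$, apply (5) with $y=y_t$ and (4) with $y=-m_t$. With the parameters of round $t$, this gives

$$
\Phi(Y_t,D_t)\le\Phi(Y_{t-1},D_{t-1})+p_t[m_t+y_t]+\frac{M_{t-1}}{32t^2}.
$$

It remains to account for changes of the parameters. Increasing $L$ does not increase the potential, by Lemma 2(b). Doubling $M$ shifts the learning rates by one level, so $\Phi_{M,L}(X,D)=\Phi_{2M,L-1}(U_1,D)$ for $L\ge1$. The potential is monotone in its first argument and commutes with adding constants. By (7),

$$
\Phi_{2M,L}(X,D)\le\Phi_{2M,L-1}(X,D)\le\Phi_{M,L}(X,D)+4M\ln2 .
$$

All doublings together cost at most $4M_{n-1}\ln2$. Since $\Phi(0,0)=0$, we obtain

$$
\Phi_{M_{n-1},L_n}(Y_n,D_n)\le\sum_{t=\tau+1}^np_t[m_t+y_t]+3M_{n-1}.\tag{11}
$$

Real numbers $z_t$ with running means $\bar z_t$ satisfy the identity

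$$
\sum_{t=1}^n(z_t-\bar z_n)^2=\sum_{t=2}^n\frac{t-1}t(z_t-\bar z_{t-1})^2 .
$$

Taking $z_t=x_{l,t}-x_{j,t}$ shows that $D_n\le2\rho_n^2$. We apply Lemma 2(b) with $d=\sqrt2\,\rho_n$ and combine it with (10) and (11):

$$
\pi[X_n]-\widehat X_n\le136\sqrt2\,\mathcal J_{\rho_n}(i,\pi)+8M_{n-1}\kappa+3M_{n-1}+E_n .
$$

The theorem follows from $E_n\le2E$ and $M_{n-1}\le4E$. ∎

**Corollary 1.** *For every action $i$ with $\mu\{i\}>0$,*

$$
\widehat X_n\ge X_{i,n}-200\int_0^{\sigma_i}\sqrt{1+h_i(r)}\,\mathrm dr-50E\ln\frac e{\mu\{i\}} .
$$

*In particular, (1) holds.*

*Proof.* Take $\pi=\delta_i$ in Theorem 1. To deduce (1), it suffices to show $\sigma_i\le\Gamma_i$. Let $f(r)=\mu\{j:\rho_n(i,j)>r\}^{1/2}$. Then $f$ is nonincreasing and $f\le\sqrt{h_i}$. Therefore

$$
\sigma_i^2=\int_0^\infty2rf(r)^2\,\mathrm dr\le\int_0^\infty2f(r)\int_0^rf(u)\,\mathrm du\,\mathrm dr=\Big(\int_0^\infty f\Big)^2\le\Gamma_i^2.\qquad∎
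$$

Even the crude estimate $g\le\kappa$ is useful. Averaging Theorem 1 over $i\sim\pi$ then gives regret at most $C\sqrt{\kappa\iint\rho_n^2\,\mathrm d\pi\,\mathrm d\mu}+50E\kappa$ against $\pi$. This is a scale-free second-order quantile bound with no iterated logarithm.

## 4. What is the best second-order bound?

In this section there are $N\ge2$ actions and $\mu$ is uniform.

### 4.1. Optimality for every profile of distances

The *profile* of action $i$ is the list of the $N$ distances $\rho_n(i,j)$ in nondecreasing order. It records the variance of $i$ relative to each action, without the labels.

Fix any list $\mathbf r=(r_1,\dots,r_N)$ with $0=r_1\le\dots\le r_N$. Let $r^*=r_{\lfloor N/2\rfloor+1}$ be its median, and set

$$
\Lambda(\mathbf r)=\int_0^{r^*}\sqrt{1+\ln\frac N{|\{j:r_j\le u\}|}}\,\mathrm du .
$$

Let $\mathcal S(\mathbf r,E)$ be the set of payoff sequences with ranges at most $E$ in which the profile of every action is coordinatewise at most $\mathbf r$.

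**Theorem 2.** *Let $\mathbf r$ be as above and $E>0$. On every sequence in $\mathcal S(\mathbf r,E)$, the regret of `walk` to the best action is at most*

$$
400\Lambda(\mathbf r)+50E(1+\ln N).
$$

*Conversely, there is an $n$ such that every forecaster, even one that knows $\mathbf r$, $E$ and $n$, has regret at least $\Lambda(\mathbf r)/5$ on some sequence of length $n$ in $\mathcal S(\mathbf r,E)$.*

*Proof.* Every ball of radius $r^*$ contains more than half of the actions, so any two such balls meet. Hence $\sigma_i\le2r^*$, and the upper bound follows from Corollary 1.

For the lower bound let $K=\lfloor\log_2N\rfloor$ and $a_k=r_{\lfloor N/2^k\rfloor+1}$ for $1\le k\le K+1$. Thus $a_1=r^*$ and $a_{K+1}=0$. For $1\le l\le K$ put

$$
s_l=\sum_{k=l}^K\frac{a_k-a_{k+1}}{\sqrt k}.
$$

Minkowski's inequality gives

$$
\Big(\sum_{l'=l}^Ks_{l'}^2\Big)^{1/2}\le\sum_{k=l}^K(a_k-a_{k+1})\sqrt{\frac{k-l+1}k}\le a_l.\tag{12}
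$$

Number the actions $0,\dots,N-1$. The game has $K$ phases of $n_0$ rounds each. In a round $t$ of phase $l$, an action receives $\xi_ts_l/\sqrt{n_0}$ if its $l$-th least significant binary digit is $1$, and receives $0$ otherwise. The $\xi_t$ are independent uniform signs. For $n_0$ large, the ranges are at most $E$.

At least $\lfloor N/2^{l-1}\rfloor$ actions share the $l-1$ least significant digits of a given action. By (12) they all lie within distance $a_l$ of it. Given $j\ge2$, choose $l\le K$ with $\lfloor N/2^l\rfloor<j\le\lfloor N/2^{l-1}\rfloor$. The $j$-th entry of the profile is then at most $a_l\le r_j$. So every realization belongs to $\mathcal S(\mathbf r,E)$.

Any forecaster has expected reward zero, and all $2^K$ patterns of digits occur among the actions. Khintchine's inequality $\mathbb E|\xi_1+\dots+\xi_{n_0}|\ge\sqrt{n_0/2}$ shows that the expected regret is at least

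$$
\frac1{2\sqrt2}\sum_{l=1}^Ks_l=\frac1{2\sqrt2}\sum_{k=1}^K(a_k-a_{k+1})\sqrt k .
$$

For $u\ge a_{k+1}$, more than $N/2^{k+1}$ entries of $\mathbf r$ are at most $u$. On $[a_{k+1},a_k)$ the integrand in $\Lambda$ is therefore at most $\sqrt{(1+2\ln2)k}$. We conclude by noting that $2\sqrt2\sqrt{1+2\ln2}<5$. ∎

Consider any achievable bound on the regret to action $i$ that is a nondecreasing function of the profile $\mathbf r$ of $i$. By Theorem 2 it is at least $\Lambda(\mathbf r)/5$. The leading term of Corollary 1 is at most $C(\Lambda(\mathbf r)+\sigma_i)$. Up to a constant factor, the term $\sigma_i$ and the remainder, it is thus the smallest bound of this kind.

### 4.2. Comparison with independent payoffs

Let $Z_1,\dots,Z_n$ be independent standard Gaussian variables, and define

$$
\mathcal G_n=\mathbb E\max_i\sum_{t=1}^nZ_t\Big(x_{i,t}-\frac{X_{i,n}}n\Big).
$$

This is the expected regret of every forecaster against $n$ independent centered Gaussian vectors whose covariance is the empirical covariance of the sequence. The theorem of Fernique (1975) and Talagrand (1987) states that

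$$
\frac{\mathcal G_n}C\le\inf_\nu\max_i\int_0^\infty\sqrt{\ln\frac1{\nu(B_n(i,r))}}\,\mathrm dr\le C\,\mathcal G_n,\tag{13}
$$

where $\nu$ ranges over the distributions on the actions. The next result shows what is lost by using the uniform prior in place of the best $\nu$. Let $N^*(r)=\max_j|B_n(j,r)|$.

**Corollary 2.** *For every sequence and every action $i$, the forecaster `walk` satisfies*

$$
\widehat X_n\ge X_{i,n}-C\,\mathcal G_n-400\int_0^\infty\sqrt{\ln\frac{N^*(r)}{|B_n(i,r)|}}\,\mathrm dr-CE\ln N .
$$

*Proof.* By (1), it suffices to show $\int_0^\infty\sqrt{\ln(N/N^*(r))}\,\mathrm dr\le C\mathcal G_n$. Take $\nu$ nearly optimal in (13). We have

$$
\sum_j\nu(B_n(j,r))=\sum_l\nu\{l\}\,|B_n(l,r)|\le N^*(r).
$$

So at least half of the actions $j$ satisfy $\nu(B_n(j,r))\le2N^*(r)/N$. Consequently

$$
\sqrt{\ln\frac N{N^*(r)}}\le\sqrt{\ln2}+\frac2N\sum_j\sqrt{\ln\frac1{\nu(B_n(j,r))}} .
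$$

Integrate up to the diameter of $\rho_n$, which is at most $\sqrt{2\pi}\,\mathcal G_n$. Beyond the diameter the left-hand side vanishes. ∎

Up to constants and the remainder, the adversarial regret exceeds the independent rate only to the extent that the comparator is more isolated than other actions. If balls of equal radius have equal size, then the leading term is $C\mathcal G_n$, although the forecaster knows nothing about the covariance.

**Remark 1.** No forecaster achieves $C\mathcal G_n+CE\ln N$ on all sequences. The reason is the familiar binary search example. Let $N=2^K$ and play $K$ phases of $n_0$ rounds. In phase $l$, the surviving actions receive $\pm\xi_t/\sqrt{n_0}$ according to their $l$-th digit, and the others receive $0$. The half that is ahead at the end of the phase survives.

The expected regret is at least $K/\sqrt2$, while $E\le2/\sqrt{n_0}$. Without centering, each coordinate of the Gaussian vector defining $\mathcal G_n$ equals $W_K$ or $2W_{l-1}-W_l$ for some $l$, where $W$ is a standard Gaussian random walk. Centering only decreases the expected maximum, so Doob's inequality gives $\mathcal G_n\le6\sqrt K$.

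**Remark 2.** The remainder $E\ln N$ in Corollary 1 is also necessary. Let $N=u^4$ with $u\ge 2$ an integer, and start with $u^2$ candidate actions. While the number $a$ of candidates exceeds $u$, give each of them $E/a$, subtract $E$ from one chosen uniformly at random, and remove that one. All other actions receive $0$.

Every forecaster has expected reward zero, whereas a surviving candidate $i$ gains at least $E\ln(u/2)$. Its squared distance is at most $E^2/u$ to the actions that were never candidates, and at most $E^2(1+1/u)$ to the others. Thus $\sigma_i^2\le2E^2/u$, and the integral in Corollary 1 is $o(E)$ as $u\to\infty$.

## 5. Oracle inequalities

Cesa-Bianchi et al. (2007) asked for a game-theoretic form of the model selection bounds of statistics, in which each action is charged for its own variance. In statistics such bounds involve an entropy integral cut at the standard deviation of the comparator. We prove a bound of this form for individual sequences.

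Let $\beta_t$ be any real number revealed together with $x_t$, and define

$$
Q_i=\min_{c\in\mathbb R}\sum_{t=1}^n(x_{i,t}-\beta_t-c)^2 .
$$

With $\beta_t=0$ this is $n$ times the variance of action $i$. With $\beta_t=\widehat x_t$ it is at most the sum of the squared excess payoffs.

**Theorem 3.** *Assume that a number $E>0$ is known such that, in each round, the payoffs and $\beta_t$ lie in an interval of length $E$. There is an explicit forecaster such that, for all $n$ and all $i$ with $\mu\{i\}>0$,*

$$
\widehat X_n\ge X_{i,n}-C\left(\int_0^{\sqrt{Q_i}}\sqrt{h_i(r)}\,\mathrm dr+\sqrt{Q_i\ln\Big(e+\frac{Q_i}{E^2}\Big)}+E\ln\frac e{\mu\{i\}}\right).
$$

The forecaster and the proof are in the Appendix.

For the uniform prior, bounding $h_i$ by $\ln N$ gives the leading term $\sqrt{Q_i\ln(N+Q_i/E^2)}$. This is a bound of the kind proved by Chen et al. (2021), whose weighting of the learning rates we borrow. The new part is the integral.

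The logarithm in the second term cannot be removed, as is known from Even-Dar et al. (2008). Take $\beta_t=0$, one action with payoffs $0$, and another with payoffs $\xi_t$. Suppose the regret is always at most a constant $\gamma$ to the first action and at most $R$ to the second. Since $\mathbb E\widehat X_n=0$, for every $v\le n$ we have

$$
R\ge v-\frac{\gamma}{\mathbb P(\xi_1+\dots+\xi_n\ge v)} .
$$

For $v=\frac12\sqrt{n\ln n}$ the probability is $n^{-1/8+o(1)}$. Hence $R\ge(\frac12-o(1))\sqrt{n\ln n}$.

## 6. Extension to advice seen before each round

In many problems the experts announce predictions, and the payoff is a Lipschitz function of the prediction. We model this by giving the forecaster, before round $t$, a measurable pseudo-metric $d_t$ such that

$$
|x_{j,t}-x_{l,t}|\le d_t(j,l)\le1\qquad\text{for all } j,l .
$$

The $d_t$ are chosen by the adversary, and no convexity is assumed. Let $d=(d_1^2+\dots+d_n^2)^{1/2}$. In this section $h_i$ refers to the balls of $d$.

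Fix any $\delta>0$ and take $M=\delta$. Let $D_t=4(d_1^2+\dots+d_t^2)$, and let $L_t$ be the smallest $L\ge0$ with $\eta_{L+1}\le t^{-2}$. At round $t$, run the walk defined by $(X_{t-1},D_{t-1})$ with $L_t$ levels, with one change. If a step from $j$ to $l$ at level $k$ has $\eta_kd_t(j,l)>1/4$, refuse it and stop at $j$. Let $p_t$ be the law of the final position.

**Theorem 4.** *For all $n$, $i$ and $\pi$ with $\mathrm{KL}(\pi\|\mu)<\infty$, this forecaster satisfies*

$$
\widehat X_n\ge\pi[X_n]-272\,\mathcal J_d(i,\pi)-8\delta\big(1+\mathrm{KL}(\pi\|\mu)\big)-1 .
$$

*If $\delta=n^{-2}$, then for every expert $i$,*

$$
\widehat X_n\ge X_{i,n}-C\inf_{n^{-1/2}\le\alpha\le\sqrt n}\left\{\alpha\sqrt n+\int_{\alpha/2}^{\sqrt n}\sqrt{1+h_i(r)}\,\mathrm dr\right\}.
$$

The proof is in the Appendix. The second bound has the form of the one in Block et al. (2021), but it holds for the realized predictions and the given comparator, and is achieved by an explicit forecaster. For instance, if $h_i(r)\le(\sqrt n/r)^\gamma$, the regret is $O(\sqrt n)$ for $\gamma<2$ and $O(n^{1-1/\gamma})$ for $\gamma>2$. The forecaster need not know $\gamma$.

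## 7. Discussion and open problems

We have shown that the majorizing-measure integral, which describes the regret for independent Gaussian payoffs, also bounds the regret on individual sequences once the prior is fixed in advance.

The result has a probabilistic consequence. If there are finitely many actions and the $x_t$ are bounded martingale differences, then $\mathbb E\widehat X_n=0$. So (1) gives

$$
\mathbb E\max_i\Big(X_{i,n}-400\,\Gamma_i-50E\ln\frac e{\mu\{i\}}\Big)\le0,
$$

which is a chaining inequality for martingales in their own random metric.

We have not optimized the constants. Also, Theorem 1 is not comparable in general with bounds that involve the forecaster's own variance; Theorem 3 with $\beta_t=\widehat x_t$ is our result of that type. Several questions remain.

* Find the best bound that depends on the whole matrix $\rho_n$ up to relabeling. Theorem 2 settles this question for profiles only. If $N-1$ actions coincide, the game has in effect two actions, and a forecaster can exploit this although $\Gamma_i$ is large for the remaining action.
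* Reduce the time per round from quadratic to nearly linear in $N$.
* Decide whether some form of (1) survives under bandit or label-efficient feedback.

## Appendix

### Proof of Theorem 3

Add a fictitious action $\circ$ with payoffs $\beta_t$ and prior mass zero. Extend $m_t$ and $\rho_n$ to it, so that $Q_i=\rho_n(i,\circ)^2$. Let $M=2E$. The recursion (3) is unchanged at real actions. At $\circ$, on level $k$, we replace $P$ by

$$
(1-w_k)\delta_\circ+w_k\mu,\qquad w_k=4^{1-k}.
$$

The potential is now $U_L(\circ)$, and the walk starts at $\circ$. Since $w_1=1$, it always ends at a real action.

The forecaster plays $\mu$ in round $1$. For $t\ge2$ let $y_t=x_t-m_t$, which has range at most $M$. Define $Y_t$ and $D_t$ as in Section 3.2, with $\tau=1$, so that $Y_t=x_2+\dots+x_t$. At round $t\ge2$ the forecaster plays the endpoint law of the walk defined by $(Y_{t-1}+m_t,D_{t-1})$, with $L_t=\lceil\log_2(4t)\rceil$ levels. We assume $n\ge2$, as the first round costs at most $E$.

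*Upper bound on the potential.* The two inductions in Lemma 1 use no property of $P$. Hence, for a fixed number of levels, round $t$ increases the potential by at most $\widehat x_t$.

For $k\ge2$, keeping only the mass at $\circ$ gives

$$
U_k(\circ)\ge U_{k-1}(\circ)-\frac{4w_k}{3\eta_k},\qquad\text{and}\qquad\sum_{k\ge2}\frac{4w_k}{3\eta_k}\le6M.\tag{14}
$$

Suppose level $k=L_t$ is added at the start of round $t$, when the state is $(Y_{t-1},D_{t-1})$. At real actions, $U_{k-1}\le\sup_{\mathcal A}Y_{t-1}$. By (14) and $D_{t-1}\le tM^2$,

$$
U_{k-1}(\circ)\ge U_1(\circ)-6M\ge\inf_{\mathcal A}Y_{t-1}-\frac{tM}2-6M .
$$

Thus $U_{k-1}(l)-U_{k-1}(\circ)\le7tM\le1/\eta_k$ for every real action $l$. The new level therefore increases the potential by at most $e\,w_k/\eta_k=8e\,2^{-k}M$. Only levels $k\ge4$ are ever added, so the final potential satisfies

$$
U_{L_n}(\circ)\le\sum_{t=2}^n\widehat x_t+3M.\tag{15}
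$$

*Lower bound on the potential.* As before, $D_n\le d^2$ with $d=\sqrt2\,\rho_n$. Apply Lemma 2(a) with

$$
\pi=\delta_i,\qquad s=d(i,\circ)=\sqrt{2Q_i},\qquad\lambda=g(s)+\ell,\qquad\text{where }\ \ell=\ln(e+s/M).
$$

The argument that gave (8), with $w_b\mu$ in place of $\mu/2$, gives

$$
U_b(\circ)\ge\phi_b-4\eta_bs^2-\frac{b\ln4}{\eta_b}.
$$

Here $4\eta_bs^2\le8s\sqrt\lambda\le8J(s)+8s\sqrt\ell$.

If $b=1$, then $(b\ln4)/\eta_b\le6M$. Otherwise $2^{b+1}M=1/\eta_b<s/\sqrt\lambda$. In that case $b\ln4\le2\ell$, and so $(b\ln4)/\eta_b\le2s\sqrt\ell$. Also $2^{b+1}\le s/M\le\sqrt n$, so $b\le L_n$ in both cases. Using (14) for the levels above $b$,

$$
U_{L_n}(\circ)\ge Y_{i,n}-68J(s)-10s\sqrt\ell-8M\kappa-12M .
$$

Finally, $\kappa=\ln(e/\mu\{i\})$ and $J(s)\le s+\sqrt2\int_0^{\sqrt{Q_i}}\sqrt{h_i(r)}\,\mathrm dr$. Together with (15), this proves the theorem. ∎

### Proof of Theorem 4

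Fix a round $t$ and write $y=x_t$. Let $U_k$ be built from $(X_{t-1},D_{t-1})$ and $U'_k$ from $(X_t,D_t)$. Let $\bar y_k(j)$ be the expected value of $y$ at the final position, for the stopped walk that is at $j$ just before its step of level $k$, with $\bar y_0=y$. An accepted step at level $k$ changes $y$ by at most $1/(4\eta_k)$. Summing over the remaining levels,

$$
|\bar y_k(j)-y_j|\le\frac1{2\eta_k}.\tag{16}
$$

We claim that (6) still holds. In the induction step $u$ is unchanged, and now

$$
v=\exp\big(\eta_k(y_l-y_j)-8\eta_k^2d_t(j,l)^2\big).
$$

If the step from $j$ to $l$ is accepted, then $z=2\eta_k(y_l-y_j)$ satisfies $|z|\le1/2$ and $v^2\le e^{z-z^2}$. As before, $uv\le1+\eta_k(\bar y_{k-1}(l)-y_j)$.

If the step is refused, then $\theta=\eta_kd_t(j,l)>1/4$, and so $v\le e^{\theta-8\theta^2}\le e^{-1/4}$. The induction hypothesis and (16) give $u^2\le3/2$. Thus $uv\le\sqrt{3/2}\,e^{-1/4}<1$. This is the required bound, because the walk then ends at $j$.

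Integrating over $l$ proves the claim. Since $\operatorname{rg}(y)\le1$, Hoeffding's lemma shows that the potential increases by at most $\widehat x_t+1/(8t^2)$. Adding levels does not increase it, so its final value is at most $\widehat X_n+1$. Lemma 2(b), applied with the pseudo-metric $2d$, gives the first bound.

For the second bound, we may assume $h_i(\alpha)<\infty$. Let $\pi$ be the prior conditioned on the ball of radius $\alpha$ around $i$. Then $\varepsilon\le\alpha$ and $\kappa=1+h_i(\alpha)$, and the Cauchy–Schwarz inequality gives $X_{i,n}-\pi[X_n]\le\alpha\sqrt n$. Moreover

$$
\mathcal J_d(i,\pi)\le\alpha\sqrt\kappa+\int_\alpha^{\sqrt n}\sqrt{1+h_i(r)}\,\mathrm dr,\qquad
\alpha\sqrt\kappa\le2\int_{\alpha/2}^{\alpha}\sqrt{1+h_i(r)}\,\mathrm dr .
$$

If $\delta\sqrt\kappa\le\alpha$, then $\delta\kappa\le\alpha\sqrt\kappa$, and the result follows because $\alpha\sqrt n\ge1$. Otherwise $\alpha\sqrt\kappa>\alpha^2/\delta\ge n$, and the result is trivial because the regret is at most $n$. ∎
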